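# Secular evolution and exponentially long stability of a two-body system in a monochromatic plane gravitational wave of ultra-low frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long-term motion of a Keplerian orbit of frequency $n$ in a monochromatic plane gravitational wave of strain $h\le1$ and frequency $\nu=\eta n$, with $\eta$ small. The eccentricity, the orientation and the polarization are arbitrary, and collisions are allowed. We prove that the semi-major axis changes by at most $O(h\eta^2)$ for times of order $\exp(c_0/h\eta)$, and that the known first-order variations of the other slow elements never accumulate beyond $O(h\eta)$. The secular evolution is of second order in $h$. We obtain it in closed form, with an error bound valid over the same time span. Its amplitude does not decrease with the strain. An elliptically polarized wave changes the eccentricity by a factor of at most $\sqrt{8/3}$ at leading order. A circularly polarized wave destabilizes nearly circular orbits with $13/72<-\cos I/\eta<85/96$, and drives them towards $e=1$ if $-\cos I/\eta\le53/96$. A linearly polarized wave reverses suitably aligned edge-on orbits with $e>0.1211$.

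## 1. Introduction

Gravitational waves have been observed by ground-based interferometers (Abbott et al. 2016), and pulsar timing gives evidence for them at nanohertz frequencies (Agazie et al. 2023). The use of bound orbits as detectors goes back to Bertotti (1973), Mashhoon (1978) and Turner (1979). It has been revived by Blas & Jenkins (2022) and Foster et al. (2025).

Iorio (2011) considered waves much slower than the orbit. Holding the tidal matrix fixed during one revolution, he found first-order rates of the Keplerian elements for arbitrary eccentricity and direction of incidence. In that approximation the semi-major axis is constant and circular orbits stay circular. As he remarked, the rates are modulated by the wave and are not true trends. Indeed, they are linear in a matrix whose time average is zero. They therefore do not tell us what happens after many wave periods.

In this paper we answer that question within the same dynamical model. We find the true secular equations, bound their error uniformly for $0\le e\le1$, and solve them in the main cases.

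Section 2 fixes the model. Section 3 contains the results and their proofs. Section 4 compares them with earlier work, and Section 5 summarizes them.

## 2. The tidal acceleration of the wave and the description of the orbit

Take the $z$ axis of the local Fermi frame along the wavevector. This is no restriction, since the orbit is arbitrary. For a wavelength much larger than the orbit, the motion follows from

$$H=\frac{p^2}{2}-\frac{\mu}{r}-W,\qquad W=\tfrac12\,\mathbf r\cdot\mathsf K\mathbf r,\qquad \mathsf K=-\frac{\nu^2}{2}\left(h_+\mathsf e^+\cos\phi+h_\times\mathsf e^\times\sin\phi\right).\tag{1}$$

Here $\phi=\nu t+\phi_0$, $\mathsf e^+=\hat{\mathbf x}\hat{\mathbf x}-\hat{\mathbf y}\hat{\mathbf y}$ and $\mathsf e^\times=\hat{\mathbf x}\hat{\mathbf y}+\hat{\mathbf y}\hat{\mathbf x}$. With the axes along those of the polarization ellipse, every monochromatic wave has this form with $h\doteq h_+\ge|h_\times|$.

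Let $a,e,I,\Omega,\omega,M$ be the osculating elements, $n$ the initial mean motion, and $\eta=\nu/n$. We use the eccentricity vector $\mathbf e$ and the vector $\mathbf j=\mathbf r\times\mathbf p/\sqrt{\mu a}$. The pair $\mathbf Y=(\mathbf e,\mathbf j)$ lies on the compact manifold

$$\mathcal S=\{\mathbf e\cdot\mathbf j=0,\ e^2+j^2=1\}\simeq S^2\times S^2,$$

which includes circular and rectilinear orbits. With $L=\sqrt{\mu a}$, the Poisson bracket of functions on $\mathcal S$ is

$$L\{f,g\}=\mathbf j\cdot(\nabla_jf\times\nabla_jg+\nabla_ef\times\nabla_eg)+\mathbf e\cdot(\nabla_jf\times\nabla_eg+\nabla_ef\times\nabla_jg).\tag{2}$$

We write $X_f=L\{\mathbf Y,f\}$ for the vector field of $f$. Collisions are continued by the regularization of Kustaanheimo & Stiefel (1965). The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

## 3. The long-term evolution of the Keplerian orbital elements

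### 3.1 Wave with generic polarization

For a traceless symmetric matrix $\mathsf K$, define

$$\begin{aligned}\mathcal B[\mathsf K]={}&205(\mathbf e\cdot\mathsf K\mathbf e)^2+378(\mathbf e\cdot\mathsf K\mathbf e)(\mathbf j\cdot\mathsf K\mathbf j)-7(\mathbf j\cdot\mathsf K\mathbf j)^2-768(\mathbf e\cdot\mathsf K\mathbf j)^2\\&+(1044-820e^2)|\mathsf K\mathbf e|^2+44(2+e^2)|\mathsf K\mathbf j|^2-38(1-e^2)\operatorname{tr}\mathsf K^2 .\end{aligned}\tag{3}$$

Put $\mathcal C=1+24e^2-15e_z^2-j_z^2$ and

$$\mathcal H=-\frac{n\eta^3}{32}\,h_+h_\times\,j_z\,\mathcal C-\frac{n\eta^4}{1536}\left(h_+^2\,\mathcal B[\mathsf e^+]+h_\times^2\,\mathcal B[\mathsf e^\times]\right).\tag{4}$$

**Theorem.** *There are absolute constants $\eta_0,c_0,C_0>0$ with the following property. Let $0<\eta\le\eta_0$ and $0<h\le1$, and take any initial orbit of negative Keplerian energy, with $0\le e\le1$. Then, for $n|t|\le\exp(c_0/h\eta)$,*

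$$|a(t)/a(0)-1|\le C_0h\eta^2,\tag{5}$$

*and there is a differentiable curve of mean elements $\bar{\mathbf Y}(t)\in\mathcal S$ such that*

$$|\mathbf Y-\bar{\mathbf Y}|\le C_0h\eta,\qquad\left|\frac{d\bar{\mathbf Y}}{dt}-X_{\mathcal H}(\bar{\mathbf Y})\right|\le C_0\,n\,h^2\eta^5.\tag{6}$$

The field $X_{\mathcal H}$ has Lipschitz constant $O(\gamma)$, where $\gamma=nh\eta^3(|h_\times|+h\eta)$. Let $\mathbf Y_{\rm sec}$ be its integral curve through $\mathbf Y(0)$. Gronwall's inequality gives

$$|\mathbf Y(t)-\mathbf Y_{\rm sec}(t)|\le C\eta\,e^{C\gamma|t|}.\tag{7}$$

Thus eq. (4) describes changes of order unity in the true elements, with an error $O(\eta)$ over any fixed number of secular times $1/\gamma$.

We now derive eq. (4) for $0<e<1$. The bounds, and the extension to all of $\mathcal S$, are proved in Section 3.5.

**The second-order average.** Brackets $\langle\cdot\rangle$ denote the average over $M$, and a tilde denotes the part with zero mean. In this calculation $n$ is treated as a function of $L$. Since $W$ has zero mean over $\phi$, there is no first-order secular term. The standard Lie transformation gives, as second-order term, the mean over $M$ and $\phi$ of $\frac12\{W,S\}$, where $S$ is the zero-mean solution of

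$$(n\,\partial_M+\nu\,\partial_\phi)S=W.$$

The contributions of $\langle W\rangle$ and $\tilde W$ separate, because their cross terms vanish on averaging over $M$.

Take an orbital frame with axis 1 towards the pericenter and axis 3 along $\mathbf j$. If $E$ is the eccentric anomaly, then

$$W=\tfrac12a^2(K_{11}f_1+K_{22}f_2+2K_{12}f_3),$$

$$f_1=(\cos E-e)^2,\qquad f_2=j^2\sin^2E,\qquad f_3=j(\cos E-e)\sin E.$$

Using $dM=(1-e\cos E)\,dE$, one finds

$$\langle W\rangle=\tfrac14a^2\,w[\mathsf K],\qquad w[\mathsf K]=5\,\mathbf e\cdot\mathsf K\mathbf e-\mathbf j\cdot\mathsf K\mathbf j.$$

This is the potential behind the first-order rates.

**The contribution of $\langle W\rangle$.** Write $\langle W\rangle=W_+\cos\phi+W_\times\sin\phi$. The corresponding part of $S$ is $(W_+\sin\phi-W_\times\cos\phi)/\nu$, and its contribution is $-\{W_+,W_\times\}/2\nu$. If $\perp$ denotes projection on the $\{x,y\}$ plane, eq. (2) gives

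$$L\{w[\mathsf e^+],w[\mathsf e^\times]\}=j_z(4j_\perp^2+100e_\perp^2)-40e_z\,\mathbf e_\perp\cdot\mathbf j_\perp=4j_z\mathcal C .$$

Dividing the contribution by $L=na^2$ yields the first term of eq. (4).

**The contribution of $\tilde W$.** Here $S=\hat W/n$ up to a relative correction $O(\eta)$, where $\hat W$ is the zero-mean primitive of $\tilde W$ in $M$. Let $G=Lj$, and let $D_i$ be the derivative under rotation of the orbit about its axis $i$. The Delaunay bracket can be written

$$\{f,g\}=\partial_Mf\,\partial_Lg+D_3f\,\partial_Gg+G^{-1}D_1f\,D_2g-(f\leftrightarrow g),$$

with $\partial_G$ taken at fixed orientation. Integration by parts in $M$ gives

$$\tfrac12\langle\{W,\hat W/n\}\rangle=-\frac12\,\partial_L\frac{\langle\tilde W^2\rangle}{n}-\frac{\langle D_3\hat W\,\partial_GW\rangle}{n}+\frac{\langle D_1W\,D_2\hat W\rangle}{nG}.\tag{8}$$

The required derivatives are

$$\begin{gathered}D_1W=a^2(K_{23}f_2+K_{13}f_3),\qquad D_2W=-a^2(K_{13}f_1+K_{23}f_3),\\ D_3W=a^2[K_{12}(f_1-f_2)+(K_{22}-K_{11})f_3].\end{gathered}$$

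Put $\xi=e^2$, and let $F_i$ be the zero-mean primitive of $\tilde f_i$. In particular,

$$F_3=j\left[e\cos E-\tfrac12(1+\xi)\cos^2E+\tfrac13e\cos^3E+\tfrac14+\tfrac78\xi\right].$$

At fixed $M$ we have $\partial_j=-(j/e)\partial_e$ and $\partial_eE=\sin E/(1-e\cos E)$. All the integrands are then trigonometric polynomials in $E$, and

$$\begin{aligned}
8\langle\tilde f_1^2\rangle&=1+20\xi-8\xi^2,&8\langle\tilde f_1\tilde f_2\rangle&=-j^2(1+2\xi),\\
8\langle\tilde f_2^2\rangle&=j^4,&8\langle f_3^2\rangle&=j^2(1+6\xi),\\
48\langle f_1F_3\rangle&=-j(3+77\xi-24\xi^2),&48\langle f_2F_3\rangle&=j^3(3+11\xi),\\
24\langle F_3\partial_jf_1\rangle&=j^2(37-30\xi),&24\langle F_3\partial_jf_2\rangle&=j^2(18\xi-4).
\end{aligned}$$

The other averages vanish by parity or follow by parts. For example, $\langle F_i\partial_jf_3\rangle=\langle F_3\partial_jf_i\rangle-\partial_j\langle f_iF_3\rangle$ gives

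$$48\langle(F_1-F_2)\partial_jf_3\rangle=-82+217\xi-79\xi^2.$$

Since $a^4/n\propto L^{11}$ and $\partial_L\xi=2j^2/L$, the three terms of eq. (8) equal $-a^2/192n^2$ times, respectively,

$$\begin{aligned}
&3(51+148\xi-56\xi^2)K_{11}^2-6j^2(13+14\xi)K_{11}K_{22}+21j^4K_{22}^2+252j^2(1+2\xi)K_{12}^2,\\
&4(-82+217\xi-79\xi^2)K_{12}^2+4j^2(K_{22}-K_{11})[(37-30\xi)K_{11}+(18\xi-4)K_{22}],\\
&4(3+77\xi-24\xi^2)K_{13}^2+4j^2(3+11\xi)K_{23}^2 .
\end{aligned}$$

Their sum is

$$\begin{aligned}\mathcal B={}&(5+712\xi-288\xi^2)K_{11}^2+j^2(86-276\xi)K_{11}K_{22}+j^2(5+51\xi)K_{22}^2\\&-(76-1120\xi+820\xi^2)K_{12}^2+4(3+77\xi-24\xi^2)K_{13}^2+4j^2(3+11\xi)K_{23}^2.\end{aligned}\tag{9}$$

Substituting $\mathbf e=(e,0,0)$, $\mathbf j=(0,0,j)$ and $K_{33}=-K_{11}-K_{22}$ in eq. (3) gives eq. (9). Averaging $-a^2\mathcal B[\mathsf K]/192n^2$ over $\phi$ and dividing by $L$ yields the second term of eq. (4).

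### 3.2 Elliptically polarized wave

If $|h_\times|\gg h\eta$, the first term of eq. (4) dominates, and the second adds $O(h\eta/|h_\times|)$ to the error in eq. (7). Put $\Gamma=n\eta^3h_+h_\times/32$, which is proportional to the Stokes parameter $V$ of the wave. Hamilton's equations for $-\Gamma j_z\mathcal C$ are

$$\left\{\begin{aligned}
\dot e&=15\,\Gamma\,e(1-e^2)\cos I\sin^2I\sin2\omega,\\
\dot I&=-15\,\Gamma\,e^2\cos^2I\sin I\sin2\omega,\\
\dot\Omega&=-\Gamma\left[1+24e^2-3(1-e^2)\cos^2I-15e^2(1-3\cos^2I)\sin^2\omega\right],\\
\dot\omega&=6\,\Gamma\cos I\left[8(1-e^2)-5(\sin^2I-e^2)\sin^2\omega\right].
\end{aligned}\right.\tag{10}$$

They conserve $j_z$ and $D=8e^2-5e_z^2$. Since $\dot e_z=-48\Gamma j_z(\mathbf e\times\mathbf j)_z$, we obtain

$$\dot e_z^2=36\,\Gamma^2j_z^2\left[(D-3e_z^2)(8-D-5e_z^2)-8j_z^2(D+5e_z^2)\right],$$

so $e_z$ is an elliptic function of time. Moreover, $3e^2\le D\le8e^2$ gives

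$$e_{\max}/e_{\min}\le\sqrt{8/3}.\tag{11}$$

The constant is optimal. For small $e$ and $\cos I\ne0$, $\omega$ circulates and $(e_{\max}/e_{\min})^2\to8/(3+5\cos^2I)$.

### 3.3 Circularly polarized wave and nearly edge-on orbits

When $j_z=O(\eta)$, the two terms of eq. (4) act on the eccentricity at comparable rates, and eq. (11) fails. Let $h_\times=h_+=h$, let $j_z(0)=-\kappa\eta$ with $\kappa$ fixed, and set $\gamma_0=nh^2\eta^4/1536$. We consider the limit $h,\eta\to0$.

The tidal pattern rotates rigidly at the rate $\nu/2$, so $H-\frac\nu2(\mathbf r\times\mathbf p)_z$ is exactly conserved. Together with eqs. (5) and (6), this gives $\bar j_z=-\eta[\kappa+O(h)]$ throughout. Furthermore,

$$X_{\mathcal H}=-\gamma_0\left[\frac{48}{\eta}\,\mathcal C\,X_{j_z}+\frac{48j_z}{\eta}X_{\mathcal C}+X_{\mathcal B[\mathsf e^+]+\mathcal B[\mathsf e^\times]}\right].$$

The first term is a rotation about the $z$ axis, and the other two are equivariant under such rotations. We remove the first by a time-dependent rotation, which does not affect $e$. The rotated mean elements obey the equations generated by $-\gamma_0\mathcal F$, where

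$$\mathcal F=\mathcal B[\mathsf e^+]+\mathcal B[\mathsf e^\times]-48\kappa\,\mathcal C+\text{const},$$

with an error $O((h+\eta)\gamma_0)$. By Gronwall's inequality, they converge to a solution of these equations on bounded intervals of $\gamma_0t$.

The limiting initial point has $j_z=0$. After a rotation it lies on the sphere

$$\Sigma=\{\mathbf e=(e_x,0,e_z),\ \mathbf j=(0,j_y,0)\},$$

which is invariant by the reflection symmetry $y\to-y$. With $u=e_x^2$ and $v=e_z^2$, eq. (3) on $\Sigma$ reads

$$\begin{aligned}\mathcal B[\mathsf e^+]&=5+712u+46v-288u^2-544uv-51v^2,\\ \mathcal B[\mathsf e^\times]&=12+308u+32v-96u^2-140uv-44v^2.\end{aligned}\tag{12}$$

Since $\mathcal C=1+24u+9v$ on $\Sigma$, a suitable choice of the constant gives

$$\mathcal F=\alpha u-\beta v-384u^2-684uv-95v^2,\qquad\alpha=1020-1152\kappa,\quad\beta=432\kappa-78.$$

The circular orbit is a saddle precisely when $\alpha,\beta>0$, that is, when

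$$\frac{13}{72}<\kappa<\frac{85}{96}.\tag{13}$$

Its growth rate is then $2\gamma_0\sqrt{\alpha\beta}$. Outside the closed interval, the quadratic part of $\mathcal F$ in $(e_x,e_z)$ is definite and the circular orbit is stable.

Assume eq. (13). On the triangle $u,v\ge0$, $u+v\le1$, we have $\partial_v\mathcal F<0$. Hence the level $\mathcal F=d$ is a graph over the set of $u$ for which $\mathcal F(u,1-u)\le d\le\mathcal F(u,0)$. The left side is convex in $u$ and the right side is concave, so this set is an interval and the level is a single arc. A polynomial has finitely many critical values on $\Sigma$. Thus, for small $d\ne0$, the motion is periodic and covers the whole arc.

On the level $d=0$,

$$\alpha u=\beta v+384u^2+684uv+95v^2\ge384\,u\,e^2,$$

so $e^2\le\alpha/384$. If $\alpha\le384$, equality holds at a point with $v=0$. If $\alpha>384$, $\mathcal F$ changes sign along the edge $e=1$. In both cases $\mathcal F$ takes both signs near the extreme point, so all nearby levels pass close to it.

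Consequently, every orbit with small $e(0)>0$ and $d\neq0$ rises to a maximum eccentricity which, as $e(0)\to0$, tends to

$$e_{\max}=\min\left\{1,\sqrt{\frac{85-96\kappa}{32}}\right\}.\tag{14}$$

In particular, for $13/72<\kappa\le53/96$, an arbitrarily weak wave turns a nearly circular orbit into a nearly radial one.

### 3.4 Linearly polarized wave

For $h_\times=0$ the first term of eq. (4) vanishes, and $\mathcal H=-\gamma_0\mathcal B[\mathsf e^+]$. Consider orbits in the $\{x,z\}$ plane, which is exactly invariant under eq. (1). The first line of eq. (12) has the following properties on the triangle:

- $\partial_u\mathcal B\ge136$ everywhere.
- On $u=0$, $\mathcal B=(1-v)(5+51v)$, with maximum $784/51$ at $v=23/51$.
- On $e=1$, $\mathcal B=205u^2+224u$, which increases from $0$ to $429$.

Every level between $784/51$ and $429$ is therefore a single arc from $v=0$ to $e=1$. Its lift to $\Sigma$ contains no critical point and crosses $j_y=0$ transversally. By eq. (7), for small $\eta$ the true angular momentum changes sign within a time $O(1/\gamma_0)$.

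In the variables of Section 3.5, an unperturbed orbit with zero angular momentum passes through $U=0$ within one revolution. During that revolution the true orbit differs from it by $O(h\eta^2)$. The particle thus comes within $Ch^2\eta^4a$ of the center.

If the apsidal line is initially along $x$, the condition $\mathcal B>784/51$ becomes

$$288e^4-712e^2+\frac{529}{51}<0,\qquad\text{that is,}\qquad e>e_c\simeq0.12106.\tag{15}$$

This threshold is sharp. For $e<e_c$, the secular orbit cannot cross $v=23/51$, where $\mathcal B\ge784/51$. Nor can it reach the part of the edge $e=1$ with $v\le23/51$, where $\mathcal B$ is larger still.

### 3.5 Proof of the bounds

Use units with $\mu=a(0)=n=1$, so that $\nu=\eta$. Put $\sigma=h\eta$ and $\varepsilon=h\eta^2=\nu\sigma$.

**Step 1: regularization.** Let $b=-H$ be the momentum conjugate to $t$, and let $\varkappa=\sqrt{2b}$. For quaternions $\zeta=(U,V)$, set

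$$\mathbf r=\frac{\bar UiU}{2\varkappa},\qquad\mathbf p=\frac{\varkappa\,\bar UiV}{|U|^2},\qquad\tau=t+\frac{U\cdot V}{4b},$$

subject to the usual constraint $\mathrm{Re}(\bar UiV)=0$. This is the Kustaanheimo–Stiefel map with a scaling that depends on $b$. It is canonical, because $\mathbf p\cdot d\mathbf r-t\,db=V\cdot dU-\tau\,db$.

In the time $s$ defined by $ds=\varkappa\,dt/r$, the motion takes place on the zero level of

$$\Theta=\frac r\varkappa(H+b)=J+g(b)+R,\qquad J=\frac{|U|^2+|V|^2}4,\quad g=-(2b)^{-1/2},\quad R=-\frac{rW}{\varkappa}.$$

Let $\psi=\nu\tau+\phi_0$, so that $\{\psi,b\}=\nu$. The function $R$ contains only the harmonics $e^{\pm i\psi}$. It is holomorphic and $O(\varepsilon)$ on the complex domain $\|\zeta\|<5$, $|b-\frac12|<\frac14$, $|\mathrm{Im}\,\psi|<3$.

All the Hamiltonians below are invariant under $\zeta\to e^{i\theta}\zeta$, so their flows preserve the constraint. On such functions the flow of $J$ has period $2\pi$. The vectors

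$$\mathbf A=-\tfrac14(\bar UiU+\bar ViV),\qquad\mathbf G=-\tfrac12\,\mathrm{Im}(\bar UV)$$

commute with $J$. The map $\mathbf Y'=(\mathbf A,\mathbf G)/J$ identifies with $\mathcal S$ the quotient of a level of $J$, on the constraint, by these two circle actions (Kummer 1982).

On $\Theta=0$ we have

$$\mathbf G=\mathbf r\times\mathbf p,\qquad\varkappa\mathbf A=\mathbf p\times\mathbf G-(1+rW)\,\mathbf r/r,\qquad\frac1{2a}=b-W.$$

Hence, as long as $b=\frac12+O(\varepsilon)$,

$$J=1+O(\varepsilon),\quad a=1+O(\varepsilon),\quad\mathbf Y=\mathbf Y'+O(\varepsilon),\quad\frac{d\tau}{ds}=1+O(\varepsilon),\quad t=\tau+O(1).\tag{16}$$

In particular $\|\zeta\|=2+O(\varepsilon)$. Initially $b=\frac12+O(\varepsilon)$, so only $b$ has to be confined.

**Step 2: three orders of averaging.** Let $\Phi$ be the time-one flow of $\chi_1+\chi_2+\chi_3$, where $\chi_k$ has degree $k$ in the strain. At order $k$ we solve

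$$\{J+g,\chi_k\}=\langle R_k\rangle-R_k.$$

Here $R_1=R$, each $R_k$ is built from lower orders, and the average is over $\psi$ and the flow of $J$.

By induction, $R_k$ contains only harmonics $e^{im\psi}$ with $|m|\le k$ and $m\equiv k\pmod2$. Therefore $\langle R_1\rangle=\langle R_3\rangle=0$. The divisors are $l+m\nu g'(b)$ with $l\in\mathbb Z$ and $|m|\le3$. For small $\nu$, those with $(l,m)\ne(0,0)$ have modulus at least $c\nu$.

For each $m$ the equation is solved by one integration along the periodic flow of $J$, which gives $|\chi_k|\le C\nu^{-1}\sup|R_k|$. Cauchy's estimates on successively smaller domains then give $R_k=O(\nu\sigma^k)$ and $\chi_k=O(\sigma^k)$. Since also $\{J+g,\chi_k\}=O(\nu\sigma^k)$, Taylor's formula yields

$$\Theta\circ\Phi=J+g(b)+Z+R_*,\qquad Z=\langle R_2\rangle=O(\nu\sigma^2),\qquad R_*=O(\nu\sigma^4)\tag{17}$$

on $\|\zeta\|<\frac92$, $|b-\frac12|<\frac18$, $|\mathrm{Im}\,\psi|<2$. The map $\Phi$ moves $\zeta$ by $O(\sigma)$ and $b$ by $O(\varepsilon)$.

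**Step 3: two barriers.** We work in the variables of eq. (17). Let $Q$ be a power of 2 with $1/\sigma\le Q<2/\sigma$. For odd $P$, define $b_*$ by

$$\nu g'(b_*)=Q/P,\qquad\text{that is,}\qquad(2b_*)^{3/2}=\nu P/Q.$$

Near $b=\frac12$, these values are spaced by $O(\varepsilon)$. Choose one on each side of $b(0)$, at a distance between $\varepsilon$ and $C\varepsilon$. Then $P$ is of order $1/\varepsilon$. We show that crossing either value takes an exponentially long time.

Put $\delta=\nu\sigma^2$. For $\frac12\le\rho\le1$, consider the layers

$$\mathcal D_\rho=\{\|\zeta\|<3+\rho,\ |\mathrm{Im}\,\psi|<\rho,\ |b-b_*|<\rho\delta\}.$$

Measure vector fields by the supremum of $\max(\|X^\zeta\|,|X^\psi|,|X^b|/\delta)$, and write $\|f\|$ for this norm of the Hamiltonian field of $f$. The flow of $\Lambda=J+g'(b_*)\,b$ has period $T=4\pi P$, and preserves both the layers and the norm.

Up to a constant, eq. (17) equals $\Lambda+f$, where

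$$f=g(b)-g(b_*)-g'(b_*)(b-b_*)+Z+R_*.$$

The $\zeta$ and $\psi$ components of its field are $O(\nu\sigma^2)$. The $b$ component is $-\nu\partial_\psi R_*=O(\nu^2\sigma^4)=O(\delta\,\nu\sigma^2)$. Thus, on $\mathcal D_1$,

$$\|f\|\le m_0\doteq C\nu\sigma^2,\qquad Tm_0\le C\sigma.$$

We now apply the one-frequency iteration of Neishtadt (1984). Suppose the Hamiltonian is $\Lambda+\bar f+f$, with $\{\bar f,\Lambda\}=0$, $\|\bar f\|\le2m_0$ and $\|f\|\le m_0$. Initially $\bar f=0$. Let $[f]$ be the mean of $f$ along the flow $\varphi_\Lambda^s$, and take

$$\chi=\frac1T\int_0^Ts\,(f-[f])\circ\varphi^s_\Lambda\,ds.$$

Then $\{\chi,\Lambda\}=f-[f]$ and $\|\chi\|\le T\|f\|$. The time-one flow of $\chi$ replaces $\bar f$ by $\bar f+[f]$, and $f$ by

$$f_+=\int_0^1\{\bar f+[f]+\lambda(f-[f]),\chi\}\circ\varphi_\chi^\lambda\,d\lambda .$$

If $\rho$ is reduced by $d\ge CTm_0$, Cauchy's estimates give $\|f_+\|\le C(Tm_0/d)\|f\|$. Choose $d$ to be a sufficiently large fixed multiple of $\sigma$. Each step then halves $\|f\|$, and the bound on $\bar f$ persists by summation. We can make $c/\sigma$ steps before reaching $\mathcal D_{1/2}$.

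The result is $\Lambda+\bar f+f_*$, with $\|\bar f\|\le2m_0$ and $\|f_*\|\le m_0e^{-c/\sigma}$. The composed transformation moves $\zeta$ by $O(\sigma)$ and $b$ by $O(\sigma\delta)$.

Since $\bar f$ commutes with $\Lambda$, its harmonics satisfy $lP+mQ=0$. As $P$ and $Q$ are coprime, $P$ divides $m$. Hence $\partial_\psi\bar f$ contains only harmonics with $|m|\ge P\ge c/\sigma$. Analyticity for $|\mathrm{Im}\,\psi|<\frac12$ makes it smaller by a factor $Ce^{-P/2}$ at real $\psi$. In the new variables, real orbits therefore satisfy

$$|db/ds|\le Cm_0\,\delta\,e^{-c/\sigma}.$$

Crossing the layer $|b-b_*|\le\delta/4$ requires $|s|\ge c\,e^{c/\sigma}/m_0$. Until then the orbit stays between the two barriers, so $b=\frac12+O(\varepsilon)$. Together with eq. (16), this proves eq. (5).

**Step 4: the mean elements.** Define $\bar{\mathbf Y}(t)$ as the value of $\mathbf Y'$, in the variables of eq. (17), at the instant when $\tau=t$. Equation (16) and Step 2 give $\mathbf Y-\bar{\mathbf Y}=O(\sigma)$. Moreover,

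$$d\mathbf Y'/ds=\{\mathbf Y',Z\}+O(\nu\sigma^4).$$

The bracket is a smooth function of $(\mathbf Y',J,b)$ of size $O(\nu\sigma^2)$. Setting $J=1$ and $b=\frac12$ in it, and replacing $s$ by $\tau$, each cost $O(\nu\sigma^2\varepsilon)$. Since $h\le1$, all these errors are $O(h^2\eta^5)$. Thus

$$d\bar{\mathbf Y}/dt=X(\bar{\mathbf Y})+O(h^2\eta^5),$$

where $X$ is a vector field on $\mathcal S$, quadratic in the strain.

Regard $\varepsilon$, $h_\times/h$ and $\nu$ as independent parameters. The field $X$ is holomorphic in $\nu$ near zero, apart from a simple pole due to the divisors with $l=0$. Uniformly on $\mathcal S$, therefore,

$$X=\varepsilon^2\left[\nu^{-1}X_{-1}+X_0+O(\nu)\right].$$

It remains to identify $X_{-1}$ and $X_0$. Fix $\eta$, $h_\times/h$ and an initial orbit with $0<e<1$ and $0<I<\pi$, and let $h\to0$. At $t=h^{-3/2}$, the last two estimates give

$$\mathbf Y(t)-\mathbf Y(0)=tX(\mathbf Y(0))+O(h).$$

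The second-order Lie transformation in Delaunay variables, with its exact divisors, is regular near this orbit and leaves a remainder $O(h^3)$. It gives the same relation with its own second-order field in place of $X$. Both fields are proportional to $h^2$, so they coincide.

The first two terms of the Delaunay field in powers of $\nu$ were computed in Section 3.1, and their sum is $X_{\mathcal H}$. By continuity the identity holds on all of $\mathcal S$. The remaining term is $O(\varepsilon^2\nu)=O(h^2\eta^5)$, which proves eq. (6). ∎

### 3.6 A comment on the physical model

The theorem concerns eq. (1), which neglects retardation across the orbit, post-Newtonian terms, radiation reaction and other bodies. No term of order $h^2$ is missing from $\mathsf K$ itself, because any traceless transverse $\mathsf K(t)$ is the curvature of an exact vacuum plane wave.

For realistic strains, the rates in eq. (4) are far smaller than the relativistic and planetary precessions. We do not claim that the cycles of Sections 3.2–3.4 are observable. The practical consequence is the first bound in eq. (6): once a data record is longer than the wave period, the first-order signal in $\mathbf e$ and $\mathbf j$ stops growing. We have not evaluated the constants in the theorem, and we do not treat the orbital phase.

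## 4. Comparison with other approaches in the literature

The rates of Iorio (2011) describe the part $\mathbf Y-\bar{\mathbf Y}$ of the motion. The vector form of $\langle W\rangle$ is standard; see Mikkola & Nurmi (2006).

Blas & Jenkins (2022) study the resonant response to stochastic backgrounds. Foster et al. (2025) give the time-resolved response at any frequency, to first order in the strain. They find no accumulation off resonance except in the orbital phase. Equations (4)–(6) give the accumulation which appears at the next order. McInerney & Sutton (2026) consider the resonant evolution of initially circular binaries.

Chicone, Mashhoon & Retzloff (1996a,b) treat planar orbits at normal incidence. They exclude ionization by weak circularly polarized waves using KAM theory, and conjecture Arnold diffusion for other polarizations. Equation (5) covers every incidence and polarization at low frequency, and shows that any such diffusion in $a$ is exponentially slow.

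The polynomial $j_z\mathcal C$ is Brown's (1936) Hamiltonian of lunar and triple-star theory; see Luo, Katz & Dong (2016), Will (2021) and Tremaine (2023). There it corrects the dominant Kozai (1962)–Lidov (1962) term, whereas for a gravitational wave it is the leading term.

Second-order terms from the inner orbit were obtained for the tide of a third body by Breiter & Vokrouhlický (2015) and Lei & Grishin (2025). Equation (3) holds for an arbitrary traceless tide. Specialized to a third body on a circular orbit, it agrees with eq. (D3) of Lei & Grishin at $e=0$, up to a constant. The terms depending on $e$ differ. For coplanar orbits the difference is proportional to $e^2(4-5e^2)$, the form produced by a generating function with nonzero mean.

Lunar theory provides a check which does not depend on the choice of mean elements. Let $m$ be the ratio of the solar and lunar mean motions. For the solar tide, eq. (3) contributes $\frac{3492}{128}m^4$ to the motion of the perigee and $\frac{204}{128}m^4$ to that of the node, in units of the lunar mean motion. The linearized orbit-averaged equations contribute $m-\sqrt{(m-A)^2-B^2}$, with $(A,B)=(\frac34,\frac{15}4)\,m^2(1-m^2)$ for the perigee and $(-\frac34,\frac34)\,m^2(1-m^2)$ for the node. The factor $1-m^2$ accounts for the perturbed mean motion. The total coefficients of $m^4$ are

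$$\frac{3492+675-96}{128}=\frac{4071}{128},\qquad\frac{204-27+96}{128}=\frac{273}{128},$$

which are the classical values (Brouwer & Clemence 1961).

Regularization in extended phase space is classical (Stiefel & Scheifele 1971). Boscaggin, Ortega & Zhao (2019) used it to construct periodic solutions of the forced Kepler problem. Averaging near periodic flows is due to Lochak (1992), and confinement by barriers is a standard idea for two frequencies. The general quasi-convex estimates (Lochak 1992; Pöschel 1993) would suggest stability times $\exp(c\,h^{-1/4})$ at fixed $\eta$. The exponent 1 obtained here comes from the vanishing of the first-order mean and from the use of resonances of very high order as barriers.

## 5. Summary and conclusions

We followed a Keplerian orbit in an ultra-low-frequency monochromatic wave over times exponentially long in $n/h\nu$, with no restriction on eccentricity, orientation or polarization. The semi-major axis stays within $O(h\nu^2/n^2)$ of its initial value. Up to oscillations $O(h\nu/n)$, the shape and orientation of the orbit evolve according to the polynomial Hamiltonian of eq. (4), with the uniform error bound of eq. (6).

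The strain sets the time scale of this evolution but not its amplitude. For elliptical polarization, the leading dynamics is integrable and the eccentricity changes by at most a factor $\sqrt{8/3}$. For circular polarization, nearly circular orbits are unstable in the window of eq. (13) and reach the eccentricity of eq. (14). For linear polarization, edge-on orbits above the threshold of eq. (15) reverse their direction and pass arbitrarily close to the central body as the strain tends to zero.
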